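\documentclass[12pt,a4paper]{article}
\usepackage{theorem}
\usepackage{amsmath,amssymb,latexsym}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{\Large{\textbf{Strongly mixing MASA's and condition (ST):\\
a short proof}}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Gamma_0$ be an infinite abelian subgroup of a group $\Gamma$.
Jolissaint and Stalder showed that $L(\Gamma_0)$ is strongly mixing in
$L(\Gamma)$ exactly when the pair $(\Gamma,\Gamma_0)$ satisfies a
finiteness condition called (ST). We give a short proof of their theorem
in its full form. The square of the norm to be estimated is a coefficient
of a two-sided multiplication operator on
$\ell^2(\Gamma\setminus\Gamma_0)$, and (ST) makes each matrix entry of
that operator a finite sum. Kaplansky's density theorem is not needed.
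\end{abstract}

\section{Introduction}

Let $A$ be an abelian von Neumann subalgebra of a finite von Neumann
algebra $M$, and let $E_A$ be the trace-preserving conditional expectation
onto $A$. The unitaries of $A$ act on $M$ by conjugation, and the quantity
$$
\Vert E_A(uxu^*y)-E_A(x)E_A(y)\Vert_2\qquad(u\in U(A),\ x,y\in M)
$$
measures how far $uxu^*$ and $y$ are from being independent over $A$.
A.~Sinclair and R.~Smith \cite{SS}, and then G.~Robertson, Sinclair and
Smith \cite{RSS}, used its smallness for suitable $u$ to detect singular
maximal abelian subalgebras (MASA's). P.~Jolissaint and Y.~Stalder
\cite{JS} called $A$ \emph{strongly mixing} when it tends to zero along
every subgroup of $U(A)$ that tends weakly to zero. Their main theorem,
Theorem 3.5 of \cite{JS}, characterises this property for
$L(\Gamma_0)\subset L(\Gamma)$ by a condition on the groups, named (ST).

\par\vspace{3mm}
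The substantial part of the theorem is that (ST) implies mixing. In
\cite{JS} this is first proved for finitely supported $x$ and $y$, through
a uniform version of weak convergence. General $x$ and $y$ are then
approximated by finitely supported elements with controlled operator norm
and zero expectation. Jolissaint \cite[Proposition 2.3]{Jol} extended the
result to triples of groups along the same lines. The shortest earlier
proof known to us is that of J.~Cameron, J.~Fang and K.~Mukherjee
\cite[Theorem 4.3]{CFM}, which allows $\Gamma_0$ to be non-abelian. It
treats group elements by a finite Fourier sum, and reduces to that case by
Kaplansky's density theorem \cite[Remark 3.2]{CFM}. There are also
approaches through the coarse bimodule, which rely on disintegration of
measures \cite{CFM2} or on bounded $*$-strong approximation
\cite[Lemma 2.12]{KY}.

\par\vspace{3mm}
The proof below keeps the finite Fourier sum and removes the approximation
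inside $M$. When $E_A(x)=E_A(y)=0$ and $c=E_A(uxu^*y)$, we write
$$
\Vert c\Vert_2^2=\tau(c^*uxu^*y)
$$
and regard the factor $c^*$ on the right-hand side as a given bounded
operator, forgetting that it depends on $x$ and $y$. What remains is a
coefficient of the operator $\xi\mapsto c^*u\xi u^*$, in which $x$ and $y$
appear only as vectors. The passage from group elements to all of $M$ is
then the elementary fact that bounded matrices which converge entrywise
converge weakly.

\par\vspace{3mm}
The ingredients have precedents. The Fourier computation is that of
\cite{JS} and \cite{CFM}, and our proof that mixing implies (ST) is
essentially the one in \cite{JS}. Two-sided coefficients, with one
multiplier weakly null and the other merely bounded, are the basis of the
notion of mixing bimodule; see J.~Peterson and T.~Sinclair
\cite[Definition 1.3]{PS} and R.~Okayasu, N.~Ozawa and R.~Tomatsu
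\cite{OOT}. Their relation to mixing inclusions is known to specialists;
see for instance R.~Boutonnet's thesis \cite{Bou}. Our contribution is
only to shorten the proof by applying this point of view directly to the
group basis. No result from these papers is used.

\par\vspace{3mm}
Section 2 contains the definitions, the theorem and its complete proof.
Section 3 consists of two remarks on the method.

\section{Strong mixing}

Throughout, $\Gamma$ is a discrete group and $\Gamma_0$ is an infinite
abelian subgroup. We write $\lambda$ for the left regular representation,
$M=L(\Gamma)$, $A=L(\Gamma_0)$, and $\tau$ for the canonical trace. We view
$M$ inside $\ell^2(\Gamma)$, so that $\langle x,y\rangle=\tau(xy^*)$ and
the $\lambda(g)$ form an orthonormal basis. Thus
$x=\sum_g x(g)\lambda(g)$ in $\Vert\cdot\Vert_2$, with
$x(g)=\tau(x\lambda(g)^*)$. Left and right multiplication by $a\in M$
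extend to operators of norm $\Vert a\Vert$ on $\ell^2(\Gamma)$.

The expectation $E_A$ is the restriction to $M$ of the orthogonal
projection onto $\ell^2(\Gamma_0)$. It is $A$-bimodular and contractive for
the operator norm. The complement
$$
\mathcal H=\ell^2(\Gamma\setminus\Gamma_0)
$$
is stable under left and right multiplication by $A$.

If $S$ is an infinite set, we say that $f(u)\to0$ \emph{along} $S$ when,
for each $\varepsilon>0$, the inequality $|f(u)|<\varepsilon$ holds for all
but finitely many $u\in S$. The next two definitions come from Section 3
of \cite{JS}.

\begin{defn}
The pair $(\Gamma,\Gamma_0)$ satisfies \textbf{condition (ST)} if each
finite set $C\subset\Gamma\setminus\Gamma_0$ has the property that
$C\gamma C\cap\Gamma_0=\emptyset$ for all but finitely many
$\gamma\in\Gamma_0$.
\end{defn}
The exceptional elements $\gamma$ form the union, over $g,h\in C$, of the
sets
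$$
D(g,h)=\{\gamma\in\Gamma_0\ ;\ g\gamma h\in\Gamma_0\}.
$$
So (ST) says that $D(g,h)$ is finite whenever
$g,h\in\Gamma\setminus\Gamma_0$.

\begin{defn}
An infinite set $S\subset U(M)$ is \textbf{almost orthonormal} if
$\tau(uz)\to0$ along $S$ for each $z\in M$. The action of an infinite
subgroup $G\subset U(A)$ is \textbf{strongly mixing relative to} $A$ if,
for all $x,y\in M$,
$$
\Vert E_A(uxu^*y)-E_A(x)E_A(y)\Vert_2\to0\quad\text{along }G.
$$
The algebra $A$ is \textbf{strongly mixing} in $M$ if this holds for every
almost orthonormal subgroup $G$ of $U(A)$.
\end{defn}

We shall use the following standard fact about Hilbert spaces.
\begin{enumerate}
\item [(W)] \emph{Let $(T_u)_{u\in S}$ be a norm-bounded family of
operators. If each matrix entry of $T_u$ in some orthonormal basis tends to
$0$ along $S$, then $\langle T_u\xi,\eta\rangle\to0$ along $S$ for all
vectors $\xi,\eta$.}
\end{enumerate}
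Indeed, the conclusion holds by linearity on the span of the basis, and it
passes to the closure because the forms $\langle T_u\,\cdot,\cdot\rangle$
are equicontinuous.

\begin{thm}[Jolissaint--Stalder]\label{main}
For $A=L(\Gamma_0)\subset M=L(\Gamma)$, these four statements are
equivalent:
\begin{enumerate}
\item [(1)] the action of $\lambda(\Gamma_0)$ is strongly mixing relative
to $A$;
\item [(2)] $(\Gamma,\Gamma_0)$ satisfies condition (ST);
\item [(3)] for every almost orthonormal set $S\subset U(A)$ and all
$x,y\in M$,
$$
\Vert E_A(uxu^*y)-E_A(x)E_A(y)\Vert_2\to0\quad\text{along }S;
$$
\item [(4)] $A$ is strongly mixing in $M$.
\end{enumerate}
\end{thm}
\emph{Proof.} $(3)\Rightarrow(4)\Rightarrow(1)$: Statement (4) is the case
of (3) where $S$ is a group. The group $\lambda(\Gamma_0)$ is almost
orthonormal, since the numbers $\tau(\lambda(\gamma)z)=z(\gamma^{-1})$ are
square summable.

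\par\vspace{2mm}\noindent
$(1)\Rightarrow(2)$: For $g,h\notin\Gamma_0$, apply (1) with
$x=\lambda(g)$, $y=\lambda(h)$ and $u=\lambda(\gamma^{-1})$. It gives
$\Vert E_A(\lambda(\gamma^{-1}g\gamma h))\Vert_2\to0$ along $\Gamma_0$.
This norm equals $1$ for $\gamma\in D(g,h)$, so $D(g,h)$ is finite.

\par\vspace{2mm}\noindent
$(2)\Rightarrow(3)$: The expression $c_u=E_A(uxu^*y)-E_A(x)E_A(y)$ is
bilinear in $(x,y)$. As $A$ is abelian, it vanishes when $x$ or $y$ lies in
$A$. We may therefore suppose that $E_A(x)=E_A(y)=0$, so that
$x,y^*\in\mathcal H$ and $c_u=E_A(uxu^*y)$. Define
$$
T_u:\mathcal H\to\mathcal H,\qquad T_u\xi=c_u^*u\,\xi\,u^*.
$$
Then $\Vert T_u\Vert\leq\Vert c_u\Vert\leq\Vert x\Vert\Vert y\Vert$ and,
since $c_u\in A$,
\begin{equation}\label{norm}
\Vert c_u\Vert_2^2=\tau(c_u^*uxu^*y)=\langle T_ux,y^*\rangle.
\end{equation}
For $g,h\notin\Gamma_0$, expanding the last factor $u^*$ of $T_u$ in its
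Fourier series gives
\begin{equation}\label{entry}
\langle T_u\lambda(g),\lambda(h^{-1})\rangle
=\sum_{\gamma\in\Gamma_0}
\overline{\tau(u\lambda(\gamma))}\;\tau\big(c_u^*u\,\lambda(g\gamma h)\big).
\end{equation}
Because $c_u^*u\in A$, only the terms with $\gamma$ in the finite set
$D(g,h)$ can be non-zero. In each of them the first factor tends to $0$
along $S$, and the second has modulus at most
$\Vert x\Vert\Vert y\Vert$. So every matrix entry of $T_u$ tends to $0$.
By (W) and (\ref{norm}), $\Vert c_u\Vert_2\to0$ along $S$.
\hfill $\square$

\section{Final remarks}

(1) The role of (\ref{norm}) is explained by the fact that, when
$\Gamma\neq\Gamma_0$, the map $(x,y)\mapsto E_A(uxu^*y)$ is not jointly
continuous for $\Vert\cdot\Vert_2$. To see this, take $u=1$,
$g\notin\Gamma_0$, a non-zero projection $p\in A$, and
$x=y^*=p\lambda(g)$. Then
$$
\Vert E_A(xy)\Vert_2=\tau(p)^{1/2},\qquad
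\Vert x\Vert_2\Vert y\Vert_2=\tau(p),
$$
and $\tau(p)$ can be arbitrarily small since $A$ is diffuse. An argument
that approximates $x$ and $y$ in this map must therefore control the
operator norms of the approximants, as in \cite{JS} and \cite{CFM}, or else
take two successive limits. In contrast, the forms
$\langle T_u\xi,\eta\rangle$ are uniformly bounded on
$\mathcal H\times\mathcal H$, so Hilbert space convergence suffices.

\par\vspace{3mm}\noindent
(2) Countability of $\Gamma$ was never used, and commutativity served only
to centre $x$ and $y$. The same computation gives the mixing statements for
non-abelian subgroups, for bounded sequences, and for triples of groups,
found in \cite[Theorems 3.3 and 4.3]{CFM} and
\cite[Proposition 2.3(b)]{Jol}, in the setting of group algebras.

Namely, let $\Gamma_0\subset\Gamma_1\subset\Gamma$ be any groups such that
$D(g,h)$ is finite for all $g,h\in\Gamma\setminus\Gamma_1$. Let $(a_n)$ be
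a bounded sequence in $A=L(\Gamma_0)$ tending weakly to $0$, and let
$x,y\in L(\Gamma)$ be supported in $\Gamma\setminus\Gamma_1$. Put
$c_n=E_A(xa_ny)$. The operators $T_n\xi=c_n^*\xi a_n$ on
$\ell^2(\Gamma\setminus\Gamma_1)$ are uniformly bounded, and
$$
\langle T_n\lambda(g),\lambda(h^{-1})\rangle
=\sum_{\gamma\in D(g,h)}a_n(\gamma)\,\tau\big(c_n^*\lambda(g\gamma h)\big)
\to0
$$
for all $g,h\notin\Gamma_1$. Hence
$\Vert c_n\Vert_2^2=\langle T_nx,y^*\rangle\to0$ by (W).

\end{document}
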